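\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp asymptotic lower bounds in estimating the missing mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The missing mass of a sample of size $n$ is the total probability of the
symbols that it does not contain. The minimax mean squared error for its
estimation is known to lie asymptotically between $0.570\ldots/n$ and
$0.608\ldots/n$, the second value being the worst-case risk of the
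Good--Turing estimator. We close this gap: the constant is
$x/2+x^2/4=0.608\ldots$, where $xe^x=2$. The Good--Turing estimator is
thus asymptotically minimax. It remains so on any known alphabet whose
size tends to infinity, and for the mass of the symbols seen $r$ times.
These results follow from a local convolution theorem, which needs no
regularity of the estimators and also covers power laws. Its proof rests
on a LAN property for a family of random distributions, whose central
sequence is the error of the Good--Turing estimator.
\end{abstract}

\section{Introduction}

A sample from a large discrete population usually misses part of it. The
probability that the next draw is new matters in ecology, in language
modelling and in software testing. If $N_i$ is the number of occurrences
of the symbol $i$ among $n$ independent draws from a distribution $p$,
this probability is the missing mass
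\[
M=\sum_i p_i\ind_{\{N_i=0\}}.
\]
The Good--Turing estimator \cite{Good} is the number of symbols seen
exactly once, divided by $n$. Much is known about it. Its mean squared
error is $O(1/n)$ uniformly in $p$ \cite{Robbins}. It is asymptotically
normal under mild conditions \cite{Esty,ZZ,CG} and satisfies
concentration inequalities \cite{MS,BBO}. For regularly varying $p$, its
rate is optimal up to a slowly varying factor \cite{ABCF}. Modifications
that improve on it for finite $n$ have also been proposed, see
\cite{Painsky}.

It is natural to ask whether any estimator does better at first order.
Rajaraman, Thangaraj and Suresh \cite{RTS} introduced the minimax risk
$R_n=\inf_{\widetilde M}\sup_p\E_p(\widetilde M-M)^2$ and proved that
$nR_n$ lies asymptotically between $0.25$ and $0.6179$. Acharya, Bao,
Kang and Sun \cite{ABKS} narrowed this to
\begin{equation}\label{gap}
0.570\ldots\le\liminf_n nR_n\le\limsup_n nR_n\le0.608\ldots.
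\end{equation}
The upper value is the exact worst-case constant of the Good--Turing
estimator. The lower value is the exact minimax constant over uniform
distributions. The worst case for the Good--Turing estimator is itself a
uniform distribution, so \eqref{gap} leaves room for a better estimator.
To our knowledge, these are the best available bounds.

We show that no better estimator exists:
\[
\lim_{n\to\infty}nR_n=\max_{x>0}\bigl[(1+x)e^{-x}-e^{-2x}\bigr]=0.608\ldots.
\]
The optimality is in fact local. Around any sequence of distributions
satisfying two mild conditions, the Good--Turing estimator has the
smallest possible asymptotic risk, even against estimators that know
every $p_i$ up to an arbitrarily small relative error.

The quantity $M$ is random and unobserved, so H\'ajek's convolution
theorem \cite{Hajek} does not apply to it directly. We take our approach
from Cl\'ement, Delattre and Gloter \cite{CDG}, who met this difficulty
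for the jumps of a discretely observed process. They expand the
likelihood of an auxiliary parametric model and let its parameter be
random. A small translation of the parameter hardly changes its law, and
this invariance replaces the regularity of the estimator (see
\cite[Proposition~5.2]{CDG}, and \cite{Jeg} for an earlier related
argument). In our problem the relevant symbols are seen a bounded number
of times, and their probabilities cannot be estimated one by one. We
therefore make these probabilities random, and translate a parameter of
their \emph{law}. The main work is to choose this law so that the
central sequence of the model is the error of the Good--Turing estimator.

The closest efficiency results are those of Robbins and Zhang \cite{RZ}
and Zhang \cite{Zhang}. They treat sums of unobserved variables in
i.i.d.\ mixture models, Poisson mixtures among them, and prove that
Robbins' unbiased estimators are efficient among regular estimators. The
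insight that a rich family of mixing laws forces this efficiency is
theirs. Our setting differs in three ways. The worst case corresponds to
a degenerate mixing law. The constraints $\sum p_i=1$ and $\sum N_i=n$
change the variance at first order, and produce the term $-e^{-2x}$ above.
Finally, a power law is not described by a fixed mixing law. We also use
two standard tools: moment matching for Poisson mixtures (see \cite{WY}),
and the Fourier method for conditioning Poisson counts on their sum
\cite{Holst,Esty}.

Section~\ref{Sconv} states the convolution theorem and its minimax
consequences. Section~\ref{SLAN} describes the auxiliary model and its
local asymptotic normality (LAN). Section~\ref{Sest} shows that the
Good--Turing estimator attains the bounds. All proofs are in
Section~\ref{Sproofs}.

\section{Convolution theorem}\label{Sconv}

\subsection{Notation}

Let $\mathcal P_d$ be the set of probability distributions on
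$\{1,\dots,d\}$, and $\mathcal P_\infty$ the set of those on
$\{1,2,\dots\}$. We observe $n$ independent draws from $p$, with counts
$(N_i)$. An estimator is any real function of the sample.

An integer $r\ge0$ is fixed throughout. The mass of the symbols seen $r$
times and its Good--Turing estimator are
\[
M=\sum_ip_i\ind_{\{N_i=r\}},\qquad
\widehat M=\frac{r+1}{n}\sum_i\ind_{\{N_i=r+1\}}.
\]
The missing mass is the case $r=0$. The target $M$ is always computed with
the distribution that generates the sample.

Put $f_r(x)=e^{-x}x^r/r!$ and $v(x)=x(r+1+x)f_r(x)$. With
$\lambda_i=np_i$ and $\beta=\sum_ip_if_r(\lambda_i)$, define
\begin{equation}\label{sigma}
\sigma_n^2(p)=\sum_iv(\lambda_i)-n\beta^2
=n\beta(1-\beta)+\sum_i\lambda_i(r+\lambda_i)f_r(\lambda_i).
\end{equation}
We use the neighbourhoods
\[
\V(p,\delta)=\{q\in\mathcal P_\infty:\ |q_i-p_i|\le\delta p_i
\text{ for all }i\}.
\]
A loss is a nondecreasing function $\ell:[0,\infty)\to[0,\infty)$. The
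letter $G$ denotes a standard Gaussian variable.

\subsection{Main results}

\subsubsection{Local lower bound}

Consider a sequence of distributions $p^n$. Write $\lambda_i=np^n_i$ and
$\sigma_n=\sigma_n(p^n)$, and assume the following.

\begin{description}
\item[H1] (\emph{Diverging variance}). $\sigma_n\to\infty$.
\item[H2] (\emph{Control of the frequent symbols}). For some $a\in(0,1)$,
$\ \sum_i\lambda_i^{r+2}e^{-a\lambda_i}=O(\sigma_n^2)$.
\end{description}

By \eqref{sigma}, the bound in H2 always holds with $a=1$. So H2 holds
when $\max_i\lambda_i$ is bounded. Both assumptions hold when
$\liminf\sigma_n^2/n>0$, because the sum in H2 is $O(n)$. They also hold
for power laws, see Remark~\ref{Rpower}.

We denote the normalized error of the Good--Turing estimator by
\[
Z_n=\frac n{\sigma_n}(\widehat M-M).
\]

\begin{theo}\label{Tconv}
Assume \textup{H1} and \textup{H2}. There are numbers $\delta_n\to0$ and
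probability measures $\Pi_n$ on $\V(p^n,\delta_n)$ with the following
property. Draw $q$ from $\Pi_n$, and then the sample from $q$. For every
$u\in\mathbb R$,
\begin{equation}\label{BvM}
\E\Bigl|\E\bigl[e^{\ii uZ_n}\mid\text{sample}\bigr]-e^{-u^2/2}\Bigr|
\longrightarrow0.
\end{equation}
If $\widetilde M_n$ is any sequence of estimators such that
$n(\widetilde M_n-M)/\sigma_n$ converges in law to some $\widetilde Z$,
then
\[
\widetilde Z\overset{\mathrm{law}}=G+R,
\]
where $R$ is independent of $G$ and has the limit law of
$n(\widetilde M_n-\widehat M)/\sigma_n$.
\end{theo}

In particular, the extra term $R$ vanishes only for estimators that agree
with $\widehat M$ up to $o_P(\sigma_n/n)$.

\begin{coro}\label{Clocal}
Assume \textup{H1} and \textup{H2}. For every loss $\ell$ and every
$\delta>0$,
\[
\liminf_{n\to\infty}\ \inf_{\widetilde M}\ \sup_{q\in\V(p^n,\delta)}
\E_q\,\ell\Bigl(\frac n{\sigma_n}|\widetilde M-M|\Bigr)\ge\E\,\ell(|G|).
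\]
\end{coro}

\begin{rem}\label{Rpower}
Let $r=0$ and $p^n=p$. Suppose that $\nu(x)=\#\{i:p_i\ge x\}$ is regularly
varying at $0$ with index $-\alpha$, where $0<\alpha<1$. For $j\ge1$, it
is known \cite{GHP} that
$\sum_i(sp_i)^je^{-sp_i}\sim\alpha\Gamma(j-\alpha)\nu(1/s)$ as
$s\to\infty$. Hence H1 and H2 hold, and
\[
\sigma_n^2\sim\alpha(2-\alpha)\Gamma(1-\alpha)\,\nu(1/n).
\]
The distributions charged by $\Pi_n$ are proportional to $p$ outside a
finite set, so they are regularly varying with the same index. In the
setting where \cite{ABCF} studies rates, we thus obtain a local bound
with the exact slowly varying factor and the exact constant.
\end{rem}

\subsubsection{Minimax risk}

Define
\[
c_r=\max_{x>0}\ f_r(x)\bigl(r+1+x-f_r(x)\bigr).
\]
For $r=0$ the maximizer solves $xe^x=2$, and $c_0=x/2+x^2/4=0.6080\ldots$.

\begin{theo}\label{Tminimax}
\textup{(a)} For every loss such that $\ell(x)=O(x^2)$ as $x\to\infty$,
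\[
\lim_{n\to\infty}\inf_{\widetilde M}\sup_{p\in\mathcal P_\infty}
\E_p\,\ell\bigl(\sqrt n\,|\widetilde M-M|\bigr)
=\lim_{n\to\infty}\sup_{p\in\mathcal P_\infty}
\E_p\,\ell\bigl(\sqrt n\,|\widehat M-M|\bigr)
=\E\,\ell\bigl(\sqrt{c_r}\,|G|\bigr).
\]
In particular, $nR_n\to c_0$.

\textup{(b)} For every sequence of alphabet sizes $d_n\to\infty$,
\[
\inf_{\widetilde M}\sup_{p\in\mathcal P_{d_n}}\E_p(\widetilde M-M)^2
\sim\sup_{p\in\mathcal P_{d_n}}\E_p(\widehat M-M)^2
\sim\frac1{n^2}\sup_{p\in\mathcal P_{d_n}}\sigma_n^2(p).
\]
\end{theo}

\begin{rem}
For $r=0$, the worst-case risk of $\widehat M$ on a given alphabet is
studied in \cite{Skorski}. Part (b) identifies it with the minimax risk,
although $\widehat M$ does not use $d_n$. Our statements concern first
order asymptotics, and do not exclude improvements for finite $n$.
\end{rem}

\section{LAN property in an associated parametric model}\label{SLAN}

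Assume H1 and H2, and let $n$ be large. We write $\sigma=\sigma_n$ and
omit the index $n$ from most of the notation. Set
\[
L=\lfloor(\log\sigma)^{1/7}\rfloor,\qquad D=2L^2,\qquad
\varepsilon=e^{-L^4},\qquad z_l=\varepsilon l/L^2\quad(-L^2\le l\le L^2).
\]
Choose $i_n$ such that $\sum_{i>i_n}\lambda_i\le1$, and put
\[
I=\{i\le i_n:\ 0<\lambda_i\le L\},\qquad
b=\frac1n\sum_{i\in I}\lambda_if_r(\lambda_i),\qquad
m=\sum_{i\notin I}\lambda_i.
\]
For $i\in I$, let $y_{ij}$ be the $j$th derivative at $\lambda_i$ of the
function $x\mapsto(x-\lambda_i)(f_r(x)-b)$:
\[
y_{i0}=0,\qquad y_{i1}=f_r(\lambda_i)-b,\qquad
y_{ij}=jf_r^{(j-1)}(\lambda_i)\quad(j\ge2).
\]
Let $(w_{il})_l$ be the solution of the Vandermonde system
\begin{equation}\label{moments}
\sum_lw_{il}z_l^j=y_{ij},\qquad j=0,\dots,D.
\end{equation}

For $|t|\le\sigma^{-1/3}$ we define a probability $Q_t$ as follows. The
variables $\theta_i$, $i\in I$, are independent, with
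\begin{equation}\label{prior}
Q_t(\theta_i=1+z_l)=\frac1{D+1}+tw_{il}.
\end{equation}
These weights sum to one by \eqref{moments}, and are positive by
\eqref{wbound} below. For $i\notin I$ we set $\theta_i=1-bt$. Given
$(\theta_i)$, the $N_i$ are independent Poisson variables with means
$\Lambda_i=\lambda_i\theta_i$. Put
\[
S=\sum_i\Lambda_i,\qquad T=\sum_iN_i,\qquad T'=\sum_{i\notin I}N_i,
\qquad q_i=\Lambda_i/S.
\]
The definition of $b$ gives
\begin{equation}\label{orth}
\sum_{i\in I}\lambda_iy_{i1}-bm=0,
\end{equation}
so $S$ and $T$ have mean $n$ under every $Q_t$. Since
$|\theta_i-1|\le\varepsilon$ for all $i$, we have
$q\in\V(p^n,3\varepsilon)$.

Our parametric model is
\[
\PP_t=Q_t(\,\cdot\mid T=n),
\]
where the sample is obtained by listing $N_i$ copies of each symbol $i$
in a uniformly random order. Under $\PP_t$ and given $(\theta_i)$, the
sample consists of $n$ independent draws from $q$. So $\PP_t$ is the
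original sampling model, with a prior on $q$ that depends on $t$.

Let $\mathcal L_n(t,t')$ be the likelihood ratio of the law of the sample
under $\PP_{t'}$ with respect to its law under $\PP_t$. For $i\in I$, the
law of $N_i$ under $Q_t$ has the density
\[
\rho_{i,t}(k)=\sum_l\Bigl(\frac1{D+1}+tw_{il}\Bigr)
(1+z_l)^ke^{-\lambda_iz_l}
\]
with respect to the Poisson law of mean $\lambda_i$. Its derivative in
$t$, denoted by $\dot\rho_i$, does not depend on $t$. Define
\[
\Delta_n(t)=\frac1\sigma\biggl[\sum_{i\in I}
\frac{\dot\rho_i(N_i)}{\rho_{i,t}(N_i)}
-b\,\frac{T'-(1-bt)m}{1-bt}\biggr].
\]

\begin{theo}\label{TLAN}
Assume \textup{H1} and \textup{H2}. Let $t_n=O(\sigma_n^{-1/2})$ and
$h\in\mathbb R$. Under $\PP_{t_n}$, the variable $\Delta_n(t_n)$ converges
in law to $G$, and
\begin{align}
\log\mathcal L_n(t_n,t_n+h/\sigma_n)&=h\Delta_n(t_n)-h^2/2+o_P(1),
\label{LAN}\\
Z_n&=\Delta_n(t_n)+o_P(1).\label{link}
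\end{align}
\end{theo}

\begin{rem}
Moving the probabilities deterministically only produces scores that are
linear in the counts. Moving the $j$th moment of $\theta_i-1$ produces a
score close to the $j$th Charlier polynomial of $N_i$. The numbers
$y_{ij}$ are the coefficients of the Good--Turing error in this basis,
which explains \eqref{moments} and \eqref{link}.
\end{rem}

\section{Efficiency of the Good--Turing estimator}\label{Sest}

The next theorem gives the matching upper bounds. Its content is largely
known: see \cite{RTS,ABKS} for the mean squared error when $r=0$, and
\cite{Esty,ZZ,CG} for asymptotic normality. We prove it in the uniform
form that we need.

\begin{theo}\label{TGT}
\textup{(a)} There is a constant $C$, depending only on $r$, such that
for all $n\ge4r+4$ and all $p$,
\[
\bigl|n^2\E_p(\widehat M-M)^2-\sigma_n^2(p)\bigr|\le C.
\]

\textup{(b)} Assume \textup{H1} and \textup{H2}. Let $\delta_n\to0$, and
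let the sample be drawn from $q^n\in\V(p^n,\delta_n)$. Then $Z_n$
converges in law to $G$, and $\E Z_n^2\to1$.
\end{theo}

\begin{rem}
By (b), the sequence $Z_n^2$ is uniformly integrable. A loss has at most
countably many discontinuities. Hence, if $\ell(x)=O(x^2)$ at infinity,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{q\in\V(p^n,\delta)}
\E_q\,\ell(|Z_n|)=\E\,\ell(|G|).
\]
So the bound of Corollary~\ref{Clocal} is attained.
\end{rem}

\section{Proof section}\label{Sproofs}

Three preliminary lemmas come first. We then prove the LAN property in
Section~\ref{SpLAN}, the convolution theorem in Section~\ref{Spconv}, and
the upper bounds and minimax statements in Section~\ref{Spest}. The
letters $c$ and $C$ denote positive constants that do not depend on $n$
or $i$.

\begin{lem}\label{Lmse}
Let the sample be drawn from $p$. Put $\lambda_i=np_i$ and
$\xi_i=(r+1)\ind_{\{N_i=r+1\}}-\lambda_i\ind_{\{N_i=r\}}$. Uniformly in
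$n\ge4r+4$, in $p$ and in the set of symbols $A$,
\[
\E_p\Bigl(\sum_{i\in A}\xi_i\Bigr)^2=\sum_{i\in A}v(\lambda_i)
-\frac1n\Bigl(\sum_{i\in A}\lambda_if_r(\lambda_i)\Bigr)^2+O(1).
\]
\end{lem}

\begin{proof}
For $0\le k\le2r+2$ and $0\le x\le n$, put
$\gamma_k=\prod_{0\le j<k}(1-j/n)$ and $g_k(x)=\gamma_k(1-x/n)^{n-k}$. We
have $(1-x/n)^{n-k}\le e^{-x/2}$, as well as
\[
0\le e^{-x}-(1-x/n)^n\le x^2e^{-x}/n,\qquad 0\le1-(1-x/n)^k\le kx/n.
\]
Hence $(1-x/n)^{n-k}$ and $g_k(x)$ both equal $e^{-x}+O(e^{-x/4}/n)$.
It follows that
\[
\E_p\xi_i^2=\frac{\lambda_i^{r+1}}{r!}
\bigl[(r+1)g_{r+1}(\lambda_i)+\lambda_ig_r(\lambda_i)\bigr]
=v(\lambda_i)+O(p_i).
\]
For $i\ne j$ and $x=\lambda_i+\lambda_j$, the multinomial formula gives
\begin{align*}
\E_p\xi_i\xi_j&=\frac{(\lambda_i\lambda_j)^{r+1}}{r!^2}
\bigl[g_{2r+2}(x)-2g_{2r+1}(x)+g_{2r}(x)\bigr]\\
&=\frac{(\lambda_i\lambda_j)^{r+1}}{r!^2}\,\gamma_{2r}
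\Bigl(1-\frac xn\Bigr)^{n-2r-2}
\Bigl[\frac{(x-2r)^2}{n^2}-\frac{1-2r/n}{n}\Bigr]\\
&=-\frac1n\lambda_if_r(\lambda_i)\,\lambda_jf_r(\lambda_j)+O(p_ip_j).
\end{align*}
We sum over $i,j\in A$, which is legitimate because $\sum_i|\xi_i|\le2n$.
The diagonal terms needed to complete the square are
$\lambda_i^2f_r(\lambda_i)^2/n=O(p_i)$.
\end{proof}

\begin{lem}\label{Lvar}
\textup{(a)} For all $n$ and $p$, $\sigma_n^2(p)\le c_rn$. There are
uniform distributions $p^n$ such that $\sigma_n^2(p^n)/n\to c_r$.

\textup{(b)} Assume \textup{H1} and \textup{H2}. Let $\delta_n\to0$,
$q^n\in\V(p^n,\delta_n)$ and $L_n\to\infty$. Then
\begin{equation}\label{heavy}
\sum_{i:\lambda_i>L_n}v(nq^n_i)=o(\sigma_n^2).
\end{equation}
Moreover $\sigma_n(q^n)\sim\sigma_n$, and $(q^n)$ satisfies \textup{H1}
and \textup{H2}.
\end{lem}

\begin{proof}
For $y\in[0,1]$, put
\begin{align*}
\psi_y(x)&=x(r+x)f_r(x)+(1-y)^2xf_r(x)+y^2x(1-f_r(x))\\
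&=x\bigl[(r+1+x-2y)f_r(x)+y^2\bigr].
\end{align*}
By \eqref{sigma}, $\sum_i\psi_y(np_i)=\sigma_n^2(p)+n(y-\beta)^2$, so
\begin{equation}\label{minform}
\sigma_n^2(p)=\min_{y\in[0,1]}\sum_i\psi_y(np_i).
\end{equation}

(a) The function that defines $c_r$ is positive on $(0,\infty)$ and
vanishes at both ends. Let $x_r$ be a maximizer and $y=f_r(x_r)$. The
first order condition says that $x_r$ is a critical point of
$x\mapsto(r+1+x-2y)f_r(x)$. This function is positive at $x_r$: for
$r\ge1$ this is clear, and for $r=0$ the condition reads $x_r=2y$. It is
log-concave on the interval where it is positive, so $x_r$ maximizes it.
Therefore $\psi_y(x)\le c_rx$ for all $x\ge0$, and \eqref{minform} gives
the bound. The uniform distributions on $\lceil n/x_r\rceil$ symbols
attain it in the limit.

(b) We may assume $\delta_n>0$. For large $n$ and $\lambda_i>L_n$,
\[
v(nq_i^n)\le C\lambda_i^{r+2}e^{-(1-\delta_n)\lambda_i}
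\le Ce^{-(1-a)L_n/2}\lambda_i^{r+2}e^{-a\lambda_i},
\]
and H2 gives \eqref{heavy}.

Now replace $\lambda_i$ by $nq^n_i$ in the first expression for $\psi_y$.
The third term is multiplied by $1+O(\delta_n)$. For $r=0$ this follows
from the concavity of $1-e^{-x}$. For $r\ge1$ it follows from
$f_r\le1/2$ and the boundedness of $xf_r'(x)$. The first two terms are
multiplied by $1+o(1)$, uniformly over $\lambda_i\le\delta_n^{-1/2}$.
Together they are at most $v$, so by \eqref{heavy} their sum over the
remaining symbols is $o(\sigma_n^2)$, for both $p^n$ and $q^n$. Thus
\[
\sum_i\psi_y(nq_i^n)=(1+o(1))\sum_i\psi_y(\lambda_i)+o(\sigma_n^2)
\]
uniformly in $y$, and \eqref{minform} gives $\sigma_n(q^n)\sim\sigma_n$.
Finally, H2 holds for $(q^n)$ with any exponent in $(a,1)$.
\end{proof}

The third lemma is a conditional limit theorem of the type used in
\cite{Holst,Esty}.

\begin{lem}\label{Lcond}
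For each $n$, let $(V_i,N_i)$ be finitely many independent pairs. Suppose
that $N_i$ has a mixed Poisson law with intensity at least $\lambda_i/2$,
where $0\le\lambda_i\le\sqrt n$ and $\sum\lambda_i=n$. Put $V=\sum V_i$
and $T=\sum N_i$. Assume that $\Var V=O(1)$ and that
$(V,(T-n)/\sqrt n)$ converges in law to $(V_\infty,G)$, with $V_\infty$
independent of $G$. Then $\sqrt{2\pi n}\,P(T=n)\to1$, and the law of $V$
given $T=n$ converges to that of $V_\infty$.
\end{lem}

\begin{proof}
By Fourier inversion,
\[
2\pi\sqrt n\,E\bigl[e^{\ii uV}\ind_{\{T=n\}}\bigr]
=\int_{|s|\le\pi\sqrt n}Ee^{\ii uV+\ii s(T-n)/\sqrt n}\,ds.
\]
The integrand converges to $e^{-s^2/2}Ee^{\ii uV_\infty}$, so it suffices
to dominate it. Let $x=s/\sqrt n$ and
$\varphi_i=Ee^{\ii uV_i+\ii xN_i}$. Let $(V_i^\circ,N_i^\circ)$ be the
difference of two independent copies of $(V_i,N_i)$. Taking expectations
in
\[
1-\cos(xN_i^\circ)\le2\bigl(1-\cos(uV_i^\circ+xN_i^\circ)\bigr)
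+(uV_i^\circ)^2,
\]
we get
$1-|\varphi_i|^2\ge\frac12(1-|Ee^{\ii xN_i}|^2)-u^2\Var V_i$. Since
$|x|\le\pi$,
\[
1-|Ee^{\ii xN_i}|^2\ge1-e^{-\lambda_i(1-\cos x)}
\ge c\min(\lambda_ix^2,1)\ge c\lambda_i\min(x^2,n^{-1/2}).
\]
With $|\varphi_i|\le\exp(-(1-|\varphi_i|^2)/2)$, this gives, for fixed $u$,
\[
\prod_i|\varphi_i|\le Ce^{-c\min(s^2,\sqrt n)}
\le Ce^{-c\min(s^2,|s|/\pi)}.\qedhere
\]
\end{proof}

We shall often use the case $V_\infty=0$: if $(T-n)/\sqrt n$ converges in
law to $G$ and $\Var V\to0$, then $V-EV\to0$ in probability given $T=n$.

\subsection{LAN property: Proof of Theorem \ref{TLAN}}\label{SpLAN}

Let $t=t_n=O(\sigma^{-1/2})$. We write $E_t$ for the expectation under
$Q_t$, and $E^\circ$ for the expectation when all $\theta_i$ equal $1$.
All estimates are for large $n$ and are uniform in $i$.

Under $Q_t$, the variable $T'$ is Poisson with mean $(1-bt)m$. Enlarging
the space, we write it as a sum of independent Poisson variables $N_i$,
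$i\in I'$, where $I'$ is a set of $n$ new indices with $\lambda_i=m/n$ and
$\Lambda_i=(1-bt)\lambda_i$. Put $\bar I=I\cup I'$. The sums of
$\lambda_i$, $\Lambda_i$ and $N_i$ over $\bar I$ are $n$, $S$ and $T$.
On $\bar I$ we have $\lambda_i\le L\le\sqrt n$, by Lemma~\ref{Lvar}(a).
Sums over $i\notin I$ still refer to the original symbols.

Define
\[
\begin{array}{lll}
Y_i=(r+1)\ind_{\{N_i=r+1\}}-\lambda_i\chi_i-b(N_i-\lambda_i),
&\chi_i=\ind_{\{N_i=r\}},&i\in I,\\[3pt]
Y_i=-b(N_i-\lambda_i),&\chi_i=0,&i\in I'.
\end{array}
\]
Replacing $\lambda_i$ by $\Lambda_i$ in these formulas gives
\[
Y_i^*=Y_i-(\Lambda_i-\lambda_i)(\chi_i-b).
\]
Since $(r+1)f_{r+1}(x)=xf_r(x)$, we have $E^\circ Y_i=0$ and
$E_tY_i^*=0$. The individual scores are
\[
s_i=\frac{\dot\rho_i(N_i)}{\rho_{i,t}(N_i)}\quad(i\in I),\qquad
s_i=\frac{Y_i^*}{1-bt}\quad(i\in I'),
\]
and $\Delta_n(t)=\sigma^{-1}\sum_{\bar I}s_i$.

By \eqref{heavy}, the choice of $i_n$ and the bound $v(x)\le Cx$,
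\begin{equation}\label{outside}
\sup_{q\in\V(p^n,3\varepsilon)}\ \sum_{i\notin I}v(nq_i)=o(\sigma^2).
\end{equation}
For $i\in I$, a direct computation gives
$E^\circ Y_i^2=v(\lambda_i)-2b\lambda_if_r(\lambda_i)+b^2\lambda_i$. Also
$0\le n(\beta^2-b^2)\le2\sum_{i\notin I}v(\lambda_i)$. Hence
\begin{equation}\label{varY}
\sum_{\bar I}E^\circ Y_i^2=\sum_Iv(\lambda_i)-nb^2\sim\sigma^2.
\end{equation}
In particular the part of this sum over $I'$, which is $b^2m$, is
$O(\sigma^2)$. Since $v(x)\ge xf_r(x)$, we also obtain
\begin{equation}\label{varchi}
\sum_{\bar I}\lambda_iE^\circ(\chi_i-b)^2=nb(1-b)=O(\sigma^2).
\end{equation}

The next lemma is the central estimate. It says that the scores reproduce
the terms of the Good--Turing error.

\begin{lem}\label{Lscore}
The weights \eqref{prior} are at least $1/(2D+2)$ for
$|t|\le\sigma^{-1/3}$, and $|s_i|\le e^{CL^6}=o(\sigma)$ for $i\in I$.
Moreover,
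\[
\sum_{\bar I}E_ts_i^2\sim\sigma^2,\qquad
\sum_{\bar I}E_t(s_i-Y_i^*)^2=o(\sigma^2),\qquad
\sum_{\bar I}\lambda_iE_t(\chi_i-b)^2=O(\sigma^2).
\]
\end{lem}

\begin{proof}
\emph{Step 1: size of the weights.}
From $f_r'=f_{r-1}-f_r$, with $f_{-1}=0$, we get $|f_r^{(j)}|\le2^j$.
Hence $|y_{ij}|\le3^j$. Let $\sum_ja_{lj}z^j$ be the $l$th Lagrange
polynomial for the nodes $l/L^2$. The solution of \eqref{moments} is
$w_{il}=\sum_{j\le D}a_{lj}\varepsilon^{-j}y_{ij}$. The nodes lie in
$[-1,1]$ and are $L^{-2}$ apart, so $\sum_j|a_{lj}|\le(2L^2)^D=D^D$.
Therefore
\begin{equation}\label{wbound}
\sum_l|w_{il}|\le(D+1)(3D)^D\varepsilon^{-D}\le\varepsilon^{-D-1}
\le e^{3L^6}.
\end{equation}
As $\sigma\ge e^{L^7}$, the weights \eqref{prior} are at least
$1/(2D+2)$. Comparing $\dot\rho_i$ and $\rho_{i,t}$ term by term gives
$|s_i|\le(2D+2)\max_l|w_{il}|\le e^{CL^6}$.

\emph{Step 2: Charlier expansion.}
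The Charlier polynomials with parameter $\lambda$ are defined by
\[
(1+z)^ke^{-\lambda z}=\sum_{j\ge0}\frac{z^j}{j!}C_j(k).
\]
They form an orthogonal basis of $L^2$ for the Poisson law of mean
$\lambda$, with $\|C_j\|^2=j!\lambda^j$ (see \cite[Section~2.81]{Szego}).
Let $g$ belong to this space, and let $\bar g(x)$ be its mean under the
Poisson law of mean $x$. The scalar product of $g$ with the generating
function is $\bar g(\lambda(1+z))$. Hence
$g=\sum_j\bar g^{(j)}(\lambda)C_j/j!$.

Let $i\in I$ and $\lambda=\lambda_i$. For $g=Y_i$, viewed as a function
of $N_i$, we have $\bar g(x)=(x-\lambda_i)(f_r(x)-b)$. Thus
\[
Y_i=\sum_jy_{ij}\frac{C_j(N_i)}{j!},\qquad
\dot\rho_i(N_i)=\sum_j\Bigl(\sum_lw_{il}z_l^j\Bigr)\frac{C_j(N_i)}{j!}.
\]
The coefficients agree for $j\le D$. For $j>D$, \eqref{wbound} gives
$|\sum_lw_{il}z_l^j|\le1$. Using $j!\ge(j/e)^j$, we get
\[
E^\circ\bigl(\dot\rho_i(N_i)-Y_i\bigr)^2
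\le4\sum_{j>D}\frac{(9\lambda_i)^j}{j!}
\le4\lambda_i^{r+2}\sum_{j>2L^2}\Bigl(\frac{9e}{2L}\Bigr)^j
\le\lambda_i^{r+2}e^{-L^2}.
\]
By \eqref{sigma},
\begin{equation}\label{summ}
e^{-L^2}\sum_I\lambda_i^{r+2}\le r!\,e^{L-L^2}\sigma^2=o(\sigma^2).
\end{equation}
So $\sum_IE^\circ(\dot\rho_i(N_i)-Y_i)^2=o(\sigma^2)$.

\emph{Step 3: passage from $E^\circ$ to $E_t$.}
Since $\varepsilon L^7\to0$, we have $\rho_{i,t}(k)=1+o(1)$ uniformly over
$i\in I$ and $k\le L^7$. Under either law, the probability that $N_i=k$
is at most $(2\lambda_i)^k/k!$. For $k>L^7$ this is at most
$\lambda_i^{r+2}e^{-3k}$. By \eqref{summ}, for $E=E_t$ and for
$E=E^\circ$,
\begin{equation}\label{tail}
e^{L^7}\sum_IE\bigl[N_i^2\ind_{\{N_i>L^7\}}\bigr]=o(\sigma^2).
\end{equation}
On $\{N_i>L^7\}$, the variables $s_i^2$, $Y_i^2$ and
$\lambda_i(\chi_i-b)^2$ are at most $e^{L^7}N_i^2$. So these events
contribute $o(\sigma^2)$ to each sum below. We obtain
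\[
\sum_IE_tY_i^2=\sum_IE^\circ Y_i^2+o(\sigma^2),
\]
and \eqref{varchi} gives the last assertion of the lemma. On
$\{N_i\le L^7\}$ we have
\[
(s_i-Y_i)^2\le3\bigl(\dot\rho_i(N_i)-Y_i\bigr)^2+o(1)Y_i^2.
\]
By Step 2 and \eqref{varY}, $\sum_IE_t(s_i-Y_i)^2=o(\sigma^2)$. Together
with $\sum_{I'}E_ts_i^2=b^2m/(1-bt)$ and \eqref{varY}, this shows that
$\sum_{\bar I}E_ts_i^2\sim\sigma^2$. Finally,
\[
\sum_IE_t(Y_i^*-Y_i)^2\le\varepsilon^2L\sum_I\lambda_iE_t(\chi_i-b)^2,
\qquad\sum_{I'}E_t(s_i-Y_i^*)^2\le Ct^2b^2m,
\]
and both bounds are $o(\sigma^2)$.
\end{proof}

\begin{lem}\label{Lclt}
We have $\sqrt{2\pi n}\,Q_t(T=n)\to1$. Under $\PP_t$, the variable
$\Delta_n(t)$ converges in law to $G$, and \eqref{LAN} holds.
\end{lem}

\begin{proof}
Under $Q_t$, the variable $T$ has mean $n$, and its variance lies between
$n$ and $n(1+\varepsilon^2L)$. The $s_i$ are centred, because
$\sum_lw_{il}=0$. We have $E_ts_iN_i=\lambda_iy_{i1}$ on $I$ and
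$E_ts_iN_i=-b\lambda_i$ on $I'$. By \eqref{orth}, $\Delta_n(t)$ and $T$
are uncorrelated. Furthermore,
\[
\sum_{\bar I}E_t(N_i-E_tN_i)^4\le CL^3n=o(n^2),\qquad
\sum_{\bar I}E_ts_i^4\le e^{CL^6}\sigma^2+Cb^2m=o(\sigma^4).
\]
By Lyapunov's theorem, $(\Delta_n(t),(T-n)/\sqrt n)$ converges under $Q_t$
to a standard Gaussian vector. Lemma~\ref{Lcond} gives the first two
assertions.

Let $t'=t+h/\sigma$ and $x=-bh/(\sigma(1-bt))$. The likelihood ratio of
the counts outside $I$ is $(1+x)^{T'}e^{-x(1-bt)m}$. As $\rho_{i,t}$ is
affine in $t$,
\[
\log\mathcal L_n(t,t')=h\Delta_n(t)+\sum_{\bar I}V_i
-\log\frac{Q_{t'}(T=n)}{Q_t(T=n)},
\]
where $V_i=\log(1+hs_i/\sigma)-hs_i/\sigma$ on $I$, and
$V_i=N_i(\log(1+x)-x)$ on $I'$. The last logarithm tends to zero by the
first assertion, applied to $t$ and to $t'$. On both $I$ and $I'$,
\[
E_tV_i=-(1+o(1))\frac{h^2}{2\sigma^2}E_ts_i^2,
\]
so $\sum E_tV_i\to-h^2/2$. Also
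$\sum\Var V_i\le C\sigma^{-4}\sum_IE_ts_i^4+Cx^4m\to0$. By
Lemma~\ref{Lcond}, $\sum V_i\to-h^2/2$ in $\PP_t$-probability.
\end{proof}

\begin{lem}\label{Llink}
Under $\PP_t$, we have $Z_n=\Delta_n(t)+o_P(1)$.
\end{lem}

\begin{proof}
Write $\sigma Z_n=\sum_i\xi_i$, with
$\xi_i=(r+1)\ind_{\{N_i=r+1\}}-nq_i\ind_{\{N_i=r\}}$. Given $q$, the
counts are multinomial. So Lemma~\ref{Lmse} and \eqref{outside} give
$\sum_{i\notin I}\xi_i=o_P(\sigma)$.

On $\{T=n\}$ we have $nq_i=T\Lambda_i/S$, and therefore
\begin{equation}\label{decomp}
\sum_I\xi_i=\sum_{\bar I}Y_i^*-\frac{n-S}{S}\,U,\qquad
U=\sum_{\bar I}\Lambda_i(\chi_i-b).
\end{equation}
Each of the variables
\[
\frac1\sigma\sum_{\bar I}(Y_i^*-s_i),\qquad\frac{S-n}{\sqrt n},\qquad
\frac{U-E_tU}{\sigma\sqrt n}
\]
is, under $Q_t$, a centred sum of independent terms indexed by $\bar I$.
Their variances tend to zero. For the first, this is Lemma~\ref{Lscore}.
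For the second, the variance is at most $\varepsilon^2L$. For the third,
we use
$\Var U\le4L\sum_{\bar I}\lambda_iE_t(\chi_i-b)^2=O(L\sigma^2)$. By
Lemma~\ref{Lcond}, all three tend to zero in $\PP_t$-probability.

The Cauchy--Schwarz inequality gives
\[
|E_tU|\le\Bigl(2n\sum_{\bar I}\lambda_iE_t(\chi_i-b)^2\Bigr)^{1/2}
=O(\sigma\sqrt n).
\]
Since $S\ge n/2$, the term $(n-S)U/S$ in \eqref{decomp} is $o_P(\sigma)$.
Hence $\sum_I\xi_i=\sum_{\bar I}s_i+o_P(\sigma)$.
\end{proof}

Lemmas \ref{Lclt} and \ref{Llink} together prove Theorem~\ref{TLAN}.

\subsection{Proof of the convolution theorem}\label{Spconv}

\begin{proof}[Proof of Theorem \ref{Tconv}]
We adapt the translation argument of \cite[Proposition~5.2]{CDG}. Let
$\tau$ be uniform on $J=[-\sigma^{-1/2},\sigma^{-1/2}]$. Given $\tau=t$,
generate $q$ and the sample under $\PP_t$. Let $\Pi_n$ be the resulting
law of $q$, and put $\delta_n=3\varepsilon$. Given $q$, the sample
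consists of independent draws from $q$, as required.

Theorem~\ref{TLAN} holds along every sequence $t_n\in J$, hence uniformly
over $J$. Its conclusions therefore hold with $\tau$ in place of $t_n$.
Thus $Z_n$ converges in law to $G$, and for every $h\in\mathbb R$,
\begin{equation}\label{randomLAN}
\log\mathcal L_n(\tau,\tau+h/\sigma)=hZ_n-h^2/2+o_P(1).
\end{equation}
The laws of the sample under the $\PP_t$ are mutually absolutely
continuous, so $\mathcal L_n(\tau,\tau+h/\sigma)$ has mean one. Its limit
in law, $e^{hG-h^2/2}$, has mean one too. These likelihood ratios are
therefore uniformly integrable.

Let $\Psi_n$ be any complex function of the sample with $|\Psi_n|\le1$.
Translating $t$ by $h/\sigma$ and then changing the measure, we get
\begin{align*}
\E\Psi_n=\frac1{|J|}\int_J\E_{\PP_t}\Psi_n\,dt
&=\frac1{|J|}\int_J\E_{\PP_{t+h/\sigma}}\Psi_n\,dt+O(\sigma^{-1/2})\\
&=\E\bigl[\Psi_n\mathcal L_n(\tau,\tau+h/\sigma)\bigr]+o(1).
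\end{align*}
Every subsequence has a further subsequence along which $(\Psi_n,Z_n)$
converges in law to some pair $(\Psi,G)$. By \eqref{randomLAN} and uniform
integrability,
\[
\E\Psi=\E\bigl[\Psi e^{hG-h^2/2}\bigr]\qquad\text{for all }h\in\mathbb R.
\]
The right side is an entire function of $h$. Taking $h=\ii u$ gives
$\E[\Psi e^{\ii uG}]=e^{-u^2/2}\E\Psi$. Hence, along the whole sequence,
\begin{equation}\label{indep}
\E\bigl[\Psi_n\bigl(e^{\ii uZ_n}-e^{-u^2/2}\bigr)\bigr]\longrightarrow0.
\end{equation}
A suitable choice of $\Psi_n$ of modulus one turns the left side into the
left side of \eqref{BvM}, which is thus proved.

Now let $W_n=n(\widetilde M_n-\widehat M)/\sigma_n$. It is a function of
the sample, and $n(\widetilde M_n-M)/\sigma_n=Z_n+W_n$. With
$\Psi_n=e^{\ii uW_n}$, \eqref{indep} gives
$\E e^{\ii uW_n}\to e^{u^2/2}\E e^{\ii u\widetilde Z}$. By L\'evy's
theorem, $W_n$ converges in law to some $R$, and
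$\E e^{\ii u\widetilde Z}=e^{-u^2/2}\E e^{\ii uR}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Clocal}]
Let $\kappa_n$ be the Kolmogorov distance between the conditional law of
$Z_n$ given the sample and the law of $G$. We realize the samples for all
$n$ on one probability space. By \eqref{BvM} and Fubini's theorem, every
subsequence has a further subsequence along which, almost surely, the
conditional characteristic functions converge to $e^{-u^2/2}$ for almost
every $u$. This implies weak convergence of the conditional laws. The
limit law is continuous, so $\E\kappa_n\to0$.

For any estimator, with $W_n$ as above, and any $x\ge0$,
\[
\PP(|Z_n+W_n|\le x)\le\sup_w\PP(|G+w|\le x)+2\E\kappa_n
=\PP(|G|\le x)+2\E\kappa_n.
\]
Since $\ell$ is nondecreasing and $G$ has no atoms, it follows that for
all $y\ge0$,
\[
\PP\bigl(\ell(|Z_n+W_n|)>y\bigr)\ge\PP\bigl(\ell(|G|)>y\bigr)-2\E\kappa_n.
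\]
Fatou's lemma gives $\liminf\E\,\ell(|Z_n+W_n|)\ge\E\,\ell(|G|)$ for every
sequence of estimators. Once $\delta_n\le\delta$, the supremum of the risk
over $\V(p^n,\delta)$ is at least its average under $\Pi_n$.
\end{proof}

\subsection{Study of the estimator $\widehat M$: Proofs of Theorems
\ref{TGT} and \ref{Tminimax}}\label{Spest}

\begin{proof}[Proof of Theorem \ref{TGT}]
Part (a) is Lemma~\ref{Lmse} with $A$ the whole alphabet.

For (b), Lemma~\ref{Lvar}(b) allows us to assume $q^n=p^n$. Then
$\E Z_n^2\to1$ by (a). We use the notation of Section~\ref{SpLAN} with all
$\theta_i=1$. Conditioning the Poisson counts on $T=n$ gives the counts of
a sample from $p^n$. Here $S=n$, so Lemma~\ref{Lmse}, \eqref{outside} and
\eqref{decomp} give
\[
Z_n=\frac1\sigma\sum_{\bar I}Y_i+o_P(1).
\]
Before conditioning, the $Y_i$ are independent and centred. Their sum has
variance equivalent to $\sigma^2$ by \eqref{varY}. It is uncorrelated with
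$T$ by \eqref{orth}, since $E^\circ Y_iN_i=\lambda_iy_{i1}$ on $I$.
Lindeberg's condition holds on $I$ by \eqref{tail}, because
$|Y_i|\le CL^7=o(\sigma)$ when $N_i\le L^7$. It holds on $I'$ because
$\sum_{I'}E^\circ Y_i^4\le Cb^2m=o(\sigma^4)$. The counts satisfy
Lyapunov's condition as in Lemma~\ref{Lclt}. Hence
$(\sigma^{-1}\sum_{\bar I}Y_i,(T-n)/\sqrt n)$ converges to a standard
Gaussian vector, and Lemma~\ref{Lcond} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tminimax}]
(a) Take the uniform distributions $p^n$ of Lemma~\ref{Lvar}(a). They
satisfy H1 and H2. If $0<c'<c_r$, then $\sigma_n^2\ge c'n$ for large $n$.
We apply Corollary~\ref{Clocal} to the loss $x\mapsto\ell(\sqrt{c'}x)$ and
let $c'$ increase to $c_r$. The lower limit of the minimax risk is then at
least $\E\,\ell(\sqrt{c_r}|G|)$.

For the upper bound, take any sequence $p^n$. By Lemma~\ref{Lvar}(a), we
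may pass to a subsequence along which $\sigma_n^2/n\to c'\in[0,c_r]$. If
$c'>0$, then H1 and H2 hold. By Theorem~\ref{TGT}(b) and uniform
integrability, the risk of $\widehat M$ converges to
$\E\,\ell(\sqrt{c'}|G|)$. If $c'=0$, then $\sqrt n(\widehat M-M)\to0$ in
$L^2$ by Theorem~\ref{TGT}(a), and the upper limit of the risk is at most
$\ell(0+)$. Both values are at most $\E\,\ell(\sqrt{c_r}|G|)$.

(b) Let $\bar\sigma_n^2=\sup_{p\in\mathcal P_{d_n}}\sigma_n^2(p)$. Give
mass $1/n$ to each of $\min(d_n-1,n)$ symbols, and the remaining mass to
one other symbol. By \eqref{sigma},
$\bar\sigma_n^2\ge c\min(d_n,n)\to\infty$. Choose
$p^n\in\mathcal P_{d_n}$ with $\sigma_n^2(p^n)\ge\bar\sigma_n^2-1$. Then
H1 holds. So does H2, because
\[
\sum_i\lambda_i^{r+2}e^{-\lambda_i/2}\le C\sum_i\min(1,\lambda_i)
\le C\min(d_n,n).
\]
We have $\V(p^n,\delta)\subset\mathcal P_{d_n}$. By Corollary~\ref{Clocal}
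with $\ell(x)=x^2$, the minimax risk is at least
$(1+o(1))\bar\sigma_n^2/n^2$. By Theorem~\ref{TGT}(a), the worst-case risk
of $\widehat M$ is $(\bar\sigma_n^2+O(1))/n^2$.
\end{proof}

\end{document}
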